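\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bfC}{{\mathbb C}}
\newcommand{\bfP}{{\mathbb P}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\def\e{\varepsilon}
\def\p{\partial}
\def\bp{\overline{\partial}}
\def\cS{\mathcal S}

\begin{document}
\title[Perturbed extremal K\"ahler surfaces]{Perturbed extremal K\"ahler surfaces and stability at a fixed parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stability for Futaki's perturbed extremal K\"ahler metrics on surfaces at a fixed value of the parameter $t$. For $t>0$, an elliptic solution forces strict stability under all degenerations cut out by circle actions. For $t<0$ this is false, and the perturbed K-energy is unbounded below for every $t\neq0$. On a family of ruled surfaces we obtain a necessary and sufficient condition for existence, for every $t>0$ and every K\"ahler class.
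\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega,J)$ be a compact K\"ahler surface. Futaki \cite{futaki06} defined its perturbed scalar curvature by
$$S(J,t)\,\omega^2=c_1(J)\wedge\omega+t\,c_2(J),$$
where $c_1(J)$ and $c_2(J)$ are the Chern forms. The metric is called $t$-perturbed extremal when $\mathrm{grad}'S(J,t)$ is holomorphic. He showed that $S(J,t)$ is a moment map for small $t$, and in \cite{futaki08} he extended Calabi's theorem on holomorphic vector fields to these metrics. Both results suggest that existence should be governed by a stability condition depending on $t$.

Dervan \cite{dervan} developed such a theory for a larger class of equations in the large volume limit, which here means $t\to0$. We ask what happens at a fixed $t$. For $t=0$, stability follows from existence because the K-energy is convex. That route is closed for every $t\ne0$, by Theorem \ref{main3} below. We use instead a Gauss--Bonnet formula which involves only the solution itself.

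Put $\e=t/2\pi$ and $\cS=4\pi S(J,t)$, and let $H$ denote holomorphic sectional curvature. The equation is elliptic, with the same sign as for $t=0$, precisely when $1+\e H>0$. We then call the metric \emph{elliptic}. Every metric is elliptic for small $|t|$.

Let a compact torus $T$ act holomorphically on $M$, preserving $\omega$, with moment map $\mu$. Let $\ell_t$ be the affine function for which $\ell_t(\mu)$ is the $L^2$-projection of $\cS$ onto the affine functions of $\mu$. Take a circle in $T$ with moment map $\tau$, and let $Z$ run over the components of its fixed set. For a function $f$ on the interval $\tau(M)$, put
\begin{equation}\label{D}
\begin{split}
D_t(f)={}&\int_M\big(f(\tau)\Scal+f''(\tau)|\p\tau|^2-f(\tau)\ell_t(\mu)\big)\,dv\\
&+4\pi^2\e\sum_Z\chi(Z)f(\tau(Z)).
\end{split}
\end{equation}
This number depends only on the action and the K\"ahler class. For $t=0$ and $f$ rational, piecewise linear and convex, it is a multiple of the relative Futaki invariant of the degeneration obtained by cutting $M$ along levels of $\tau$, cf. \cite{donaldson02}, \cite{szekelyhidi}.

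\begin{theorem}\label{main1}
Let $t\ge0$. Suppose that $\omega$ is an elliptic $t$-perturbed extremal metric and that $J\,\mathrm{grad}\,\cS$ lies in the Lie algebra of $T$.
\begin{enumerate}
\item[(a)] For every circle in $T$ and every continuous convex function $f$ which is not affine, $D_t(f)>0$.
\item[(b)] Suppose that $M$ is toric with Delzant polygon $P$, and that $\ell_t\ge0$ on $P$, as happens when $\cS$ is constant. Then every rational piecewise linear convex function $f$ on $P$ which is not affine satisfies
\begin{equation}\label{toric}
\int_{\p P}f\,d\sigma+\e\sum_{\text{vertices }p}f(p)-\int_Pf\ell_t\,dx>0 .
\end{equation}
\end{enumerate}
Both assertions fail on $\bfC\bfP^2$ for every sufficiently small $t<0$.
\end{theorem}

Here $d\sigma$ is the lattice measure on $\p P$. Part (b) covers all toric test configurations.

On ruled surfaces there is a converse. Let $M=\bfP(\mathcal O\oplus L)$ over a curve $\Sigma$ of genus $g\ge2$, with $\deg L=k>0$, and put $s=(2-2g)/k$. A K\"ahler class is given by numbers $0<a<b$, where $2\pi ka$ and $2\pi kb$ are the areas of the two sections fixed by the fibre rotation. Put
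\begin{equation}\label{tstar}
\begin{gathered}
q=(\tau-a)(b-\tau),\qquad\gamma=(a^2+4ab+b^2)^{-1},\\
t_*=\frac{2\pi}{|s|}\min_{a\le\tau\le b}\frac{\tau-\gamma q\,\big(a+b+|s|(b-a)/2\big)}{1+\gamma q}.
\end{gathered}
\end{equation}
We call a metric \emph{fibrewise elliptic} if $1+\e H>0$ on the lines orthogonal to the fibres. Elliptic metrics have this property.

\begin{theorem}\label{main2}
Fix a K\"ahler class on such a ruled surface.
\begin{enumerate}
\item[(a)] Suppose $2k\le g-1$ and let $t\ge0$ be arbitrary. The class contains a fibrewise elliptic $t$-perturbed extremal metric if and only if $t<t_*$. The ``only if'' part holds for all $k$.
\item[(b)] For all $k$, the class contains such a metric whenever $t\le0$ and $t<t_*$.
\item[(c)] For all $k$ there is $t_0>0$, uniform on compact sets of classes, with the following property. If $|t|\le t_0$ and $t<t_*$, the class contains an elliptic $t$-perturbed extremal metric.
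\end{enumerate}
\end{theorem}

No symmetry is assumed in the ``only if'' part. The case $t=0$ is due to T\o nnesen-Friedman \cite{tf} and to Apostolov, Calderbank, Gauduchon and T\o nnesen-Friedman \cite{acgt}: an extremal metric exists exactly when $t_*>0$. The solutions come from Calabi's ansatz, in the form given in \cite{hs}. Pingali \cite{pingali} applied that ansatz to the top Chern form alone.

\begin{corollary}\label{cor}
On each of these surfaces the following hold.
\begin{enumerate}
\item[(a)] Every K\"ahler class contains a $t$-perturbed extremal metric for some $t$.
\item[(b)] For each small $t>0$, some class contains an extremal metric but no elliptic $t$-perturbed extremal metric.
\item[(c)] Some class contains no extremal metric, but contains an elliptic $t$-perturbed extremal metric for every small $t<0$.
\end{enumerate}
\end{corollary}

The perturbed K-energy $\mathcal M_t$, cf. \cite{futaki06}, is the functional on K\"ahler potentials with variation $-\int_M\dot\Phi\,(\cS-\overline{\cS})\,dv$, where $\overline{\cS}$ is the average of $\cS$.

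\begin{theorem}\label{main3}
For every $t\ne0$, $\mathcal M_t$ is unbounded below in every K\"ahler class of every compact K\"ahler surface.
\end{theorem}

These results fall short of a general correspondence between existence and stability. We treat only surfaces and only degenerations coming from torus actions, and we prove existence only on ruled surfaces.

Throughout, $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$, $dv=\omega^2/2$ and $\Scal=g^{j\bar k}R_{j\bar k}$. A circle acts effectively with period $2\pi$, and its generator $V$ satisfies $i(V)\omega=-d\tau$.

\section{A Gauss--Bonnet formula for circle actions}

Let $\Theta$ be the curvature form and write $\det(\sqrt{-1}\Theta)=\mathfrak c\,dv$. Then
$$\cS=\Scal+\e\,\mathfrak c .$$
In a unitary frame, the only term of $\mathfrak c$ containing $R_{1\bar11\bar1}$ is $R_{1\bar11\bar1}R_{2\bar22\bar2}$. So the symbol of the linearization of $-\cS$ at a unit covector is $1+\e H(e)$, where $e$ is a unit $(1,0)$-vector killed by the covector. This explains the definition of ellipticity.

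Consider a Hamiltonian circle action by holomorphic isometries. Put $\varphi=|\p\tau|^2$, and let $N=(\nabla_k\nabla^j\tau)$ be the complex Hessian of $\tau$. Where $d\tau\neq0$, let $e$ be a unit $(1,0)$-vector orthogonal to $\mathrm{grad}'\tau$, and put
$$C=H(e),\qquad v=(\p\bp\tau)(e,\bar e).$$
Both functions are bounded. We write $\Delta_\tau$ for the complex Laplacian of the K\"ahler quotient at level $\tau$.

\begin{lemma}\label{pointwise}
Where $d\tau\ne0$ we have
$$\varphi\,\Ric(e,\bar e)+\det N=\varphi C+v^2-\Delta_\tau\varphi .$$
\end{lemma}

\begin{proof}
We use the standard coordinates for K\"ahler surfaces with a circle action, cf. \cite{lebrun}. Choose holomorphic coordinates $(z,\zeta)$ with $\mathrm{grad}'\tau=\p/\p z$, and a potential $\Phi(x,\zeta)$, where $x=z+\bar z$, such that $\tau=\Phi_x$. Then $\varphi=\Phi_{xx}$. Let $U(\tau,\zeta)=x\tau-\Phi$ be the Legendre transform, so that $x=U_\tau$ and $U_{\tau\tau}=1/\varphi$.

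The quotient metric is $h=-U_{\zeta\bar\zeta}$, and $\det(g_{j\bar k})=\varphi h$. Thus $\Delta_\tau=h^{-1}\p_\zeta\p_{\bar\zeta}$ at fixed $\tau$, and the quotient has curvature $K=-\Delta_\tau\log h$. The vector $e$ is proportional to $\p_\zeta+U_{\tau\zeta}\p_z$. For an invariant function $u(\tau,\zeta)$ the chain rule gives
$$(\p\bp u)(e,\bar e)=\Delta_\tau u+\varphi\,\frac{h_\tau}{h}\,u_\tau .$$
Taking $u=\tau$ gives $v=\varphi h_\tau/h$. Taking $u=-\log(\varphi h)$ gives
\begin{equation}\label{ric}
\varphi\,\Ric(e,\bar e)=\varphi K-\varphi\Delta_\tau\log\varphi-v\varphi_\tau-v^2 .
\end{equation}
Since $\mathrm{grad}'\tau$ is holomorphic, $\p\varphi$ is the contraction of $N$ with $\p\tau$. In the unitary frame $(\varphi^{-1/2}\p_z,e)$, the diagonal entries of $N$ are therefore $\varphi_\tau$ and $v$, and the off-diagonal entry has squared modulus $|\varphi_\zeta|^2/(\varphi h)$. Adding $\det N$ to (\ref{ric}), we obtain
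\begin{equation}\label{sum}
\varphi\,\Ric(e,\bar e)+\det N=\varphi K-v^2-\Delta_\tau\varphi .
\end{equation}

It remains to show that
\begin{equation}\label{gauss}
\varphi K=\varphi C+2v^2 .
\end{equation}
Fix a point $(\tau_0,0)$. After changing $\zeta$, and adding a holomorphic function of $\zeta$ to $z$, we may assume that $h=1$ and $h_\zeta=U_{\tau\zeta}=U_{\tau\zeta\zeta}=0$ there. Then $e=\p_\zeta$ and $\Phi_{\zeta\zeta\bar\zeta}=\Phi_{x\zeta\zeta}=0$ at the point, so $C=-\Phi_{\zeta\bar\zeta\zeta\bar\zeta}$. At fixed $x$, inverting the Legendre transform gives
$$\Phi=\mathrm{const}-U(\tau_0,\zeta)+\tfrac12\varphi h_\tau^2|\zeta|^4+O(|\zeta|^5).$$
Hence $C=-h_{\zeta\bar\zeta}-2\varphi h_\tau^2=K-2v^2/\varphi$. This proves (\ref{gauss}).
\end{proof}

\begin{proposition}\label{GB}
For every smooth function $f$ on $\tau(M)$,
$$4\pi^2\sum_Z\chi(Z)f(\tau(Z))=\int_M\big(f(\tau)\,\mathfrak c+f''(\tau)(\varphi C+v^2)\big)\,dv .$$
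\end{proposition}

\begin{proof}
The forms $\tau-\omega$ and $\det(\sqrt{-1}\Theta+N)$ are closed for $d-i(V)$. Hence so is
$$f(\tau-\omega)\det(\sqrt{-1}\Theta+N),$$
where $f(\tau-\omega)$ is defined by Taylor expansion in $\omega$. We apply the localization formula \cite[Theorem 7.13]{bgv}. Along $Z$ the determinant is a product of a tangential and a normal factor. The normal factor cancels the equivariant Euler form, and $N$ vanishes on $TZ$. So $Z$ contributes $4\pi^2\chi(Z)f(\tau(Z))$.

The part of degree four of our form is
$$\big(f\,\mathfrak c-f'\,G^{j\bar k}\tau_{j\bar k}+f''\det N\big)\,dv,\qquad G=\Scal\cdot g-\Ric .$$
The tensor $G$ is divergence free by the Bianchi identity, and $G(\p\tau,\bp\tau)=\varphi\,\Ric(e,\bar e)$. After integrating the middle term by parts, the integrand becomes
$$f\,\mathfrak c+f''\big(\varphi\,\Ric(e,\bar e)+\det N\big).$$
Now use Lemma \ref{pointwise} and integrate over the levels of $\tau$. For a regular value the quotient is a compact orbifold curve, on which $\Delta_\tau\varphi$ has integral zero.
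\end{proof}

\begin{proposition}\label{formula}
The function $\ell_t$ and the number $D_t(f)$ do not depend on the invariant metric in the K\"ahler class, once the moment polytope is fixed. The functional $D_t$ extends continuously to $C^0(\tau(M))$ and vanishes on affine functions. For smooth $f$,
\begin{equation}\label{key}
D_t(f)=\int_Mf(\tau)\big(\cS-\ell_t(\mu)\big)dv+\int_Mf''(\tau)\big(\varphi(1+\e C)+\e v^2\big)dv .
\end{equation}
\end{proposition}

\begin{proof}
Formula (\ref{key}) follows from (\ref{D}) and Proposition \ref{GB}. It shows that $D_t$ vanishes on affine functions.

Let $f_1'=f$ and let $\rho$ be the Ricci form. The equivariantly closed form $-f_1(\tau-\omega)(\rho+\mathrm{tr}\,N)$ has integral $\int_M(f\,\Scal+f''\varphi)\,dv$. By localization, this integral is a linear combination of the values of $f$ and $f_1$ at the points $\tau(Z)$, with coefficients independent of the metric.

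Taking $f$ affine and letting the circle vary, we see from this and Proposition \ref{GB} that the integrals of $\cS$ against affine functions of $\mu$ are independent of the metric. So is the Duistermaat--Heckman measure $\mu_*dv$. Hence $\ell_t$ and $D_t$ are independent of the metric. The same description shows that $D_t$ is continuous for the uniform norm.
\end{proof}

\section{Proof of Theorem \ref{main1}}

By assumption $\cS$ is an affine function of $\mu$, so $\cS=\ell_t(\mu)$. The first integral in (\ref{key}) vanishes. Since $\e\ge0$ and $1+\e H\ge\delta$ for some $\delta>0$, every smooth convex $f$ satisfies
\begin{equation}\label{lower}
D_t(f)\ge\delta\int_Mf''(\tau)\,\varphi\,dv .
\end{equation}
Each interior level of $\tau$ contains a regular point. Hence the density of $\tau_*(\varphi\,dv)$ has a positive lower bound on each compact subset of the interior of $\tau(M)$. Approximating a continuous convex function uniformly by smooth convex ones, we obtain (a).

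Now let $M$ be toric. Then $\mu_*dv=4\pi^2dx$, and Donaldson's integration by parts formula \cite[Lemma 3.3.5]{donaldson02} gives
$$\int_M\big(f(\tau)\Scal+f''(\tau)\varphi\big)dv=4\pi^2\int_{\p P}f\,d\sigma .$$
A fixed curve of a circle in $T$ is a sphere containing two $T$-fixed points. So if $\mathcal L(f)$ denotes the left side of (\ref{toric}), then $D_t(f)=4\pi^2\mathcal L(f)$ for functions of one rational linear form. Thus $\mathcal L$ vanishes on affine functions. By (a), $\mathcal L(\max(l,0))>0$ for each rational affine function $l$ which changes sign on $P$. The equation $\mathcal L(1)=0$ shows that $\ell_t$ is not identically zero, and that it is positive if it is constant.

The reduction to such simple functions follows an idea of \cite[\S5]{donaldson02}. Given $f$ as in (b), let $\tilde f\ge f$ be the largest convex function which agrees with $f$ on $\p P$. Its graph is the lower convex hull of finitely many rational points lying over $\p P$. Its creases are therefore rational chords of $P$ which do not cross, and
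$$\tilde f=\text{affine}+\sum_j\max(l_j,0),$$
where $l_j$ vanishes on the $j$-th chord. Consequently
$$\mathcal L(f)=\sum_j\mathcal L(\max(l_j,0))+\int_P(\tilde f-f)\,\ell_t\,dx .$$
Every term is non-negative. They all vanish only if $\tilde f$ is affine and $f=\tilde f$. This proves (b).

Finally, the Fubini--Study metric has constant $\cS$ for all $t$, and it is elliptic for small $|t|$. Choose a circle for which $\tau$ has an isolated minimum, with value $0$. For $f=\max(c-\tau,0)$ and small $c>0$, formula (\ref{D}) gives
$$D_t(f)=4\pi^2\e c+O(c^2).$$
If $t<0$ this is negative for small $c$. This completes the proof of Theorem \ref{main1}.

\section{Proof of Theorem \ref{main2}}

Let $\omega_\Sigma$ be the metric of constant curvature and area $2\pi k$ on $\Sigma$, so that its Ricci form is $s\omega_\Sigma$. The metrics of Calabi type have the form
$$\omega=\tau\omega_\Sigma+d\tau\wedge\theta,\qquad d\theta=\omega_\Sigma,\qquad a\le\tau\le b .$$
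By \cite{hs} they correspond to the smooth functions $\varphi(\tau)$ on $[a,b]$ which are positive on $(a,b)$ and satisfy
\begin{equation}\label{bc}
\varphi(a)=\varphi(b)=0,\qquad\varphi'(a)=1,\qquad\varphi'(b)=-1 .
\end{equation}
For these metrics $\tau_*dv=4\pi^2k\,\tau\,d\tau$, $K=s/\tau$ and $v=\varphi/\tau$. The fibres are totally geodesic. By (\ref{ric}), (\ref{gauss}) and symmetry, the curvature components which can be non-zero are
$$A=R_{1\bar11\bar1}=-\varphi'',\qquad B=R_{1\bar12\bar2}=-v',\qquad C=R_{2\bar22\bar2}=\frac{s-2v}{\tau}.$$
Then $\Scal=A+2B+C$ and $\mathfrak c=AC+2B^2$. Substituting, we find
\begin{equation}\label{G}
\tau\cS=s-\mathcal G'',\qquad\mathcal G=(\tau+\e s)\varphi-\frac{\e\varphi^2}{\tau}=\tau\big(\varphi(1+\e C)+\e v^2\big).
\end{equation}

Define
\begin{equation}\label{F}
F=\frac{q\,Q}{b-a},\qquad Q=\tau+\e s-\gamma q\Big(a+b+\frac{|s|(b-a)}2-\e s\Big).
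\end{equation}
This is the unique polynomial of degree at most four with
$$F(a)=F(b)=0,\qquad F'(a)=a+\e s,\qquad F'(b)=-(b+\e s),\qquad F''(0)=s .$$
By (\ref{tstar}), $Q>0$ on $[a,b]$ if and only if $t<t_*$.

\begin{lemma}\label{ruled}
For the fibre rotation, $\ell_t=(s-F'')/\tau$ and
$$D_t(f)=4\pi^2k\int_a^bf''F\,d\tau .$$
A metric of Calabi type with $\mathcal G=F$ is $t$-perturbed extremal.
\end{lemma}

\begin{proof}
The function $\ell=(s-F'')/\tau$ is affine. For any metric of Calabi type, (\ref{G}) gives $\tau(\cS-\ell)=(F-\mathcal G)''$. By (\ref{bc}), the function $F-\mathcal G$ and its derivative vanish at $a$ and $b$. So $\cS-\ell$ is orthogonal to affine functions, and $\ell=\ell_t$. The formula for $D_t$ follows from (\ref{key}) by integrating by parts twice. If $\mathcal G=F$, then $\cS=\ell_t(\tau)$.
\end{proof}

\begin{lemma}\label{necessary}
If $t\ge0$ and the class contains a fibrewise elliptic $t$-perturbed extremal metric $\omega$, then $t<t_*$.
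\end{lemma}

\begin{proof}
For $\e\ge0$ the coefficient of $\tau^4$ in $F$ is negative, so $\ell_t$ is not constant. Bando's characters are independent of the metric in the class, and the combination of them belonging to $S(J,t)$ vanishes if $S(J,t)$ is constant \cite{bando}, \cite{futaki06}. On the fibre rotation this combination is a non-zero multiple of the slope of $\ell_t$. Hence $\cS$ is not constant.

The Killing field $J\,\mathrm{grad}\,\cS$ therefore generates a non-trivial compact torus in
$$\mathrm{Aut}^0(M)=\bfC^*\ltimes H^0(\Sigma,L).$$
Such a torus is conjugate to the fibre rotation. Automorphisms preserve the ruling, so we may assume that $\omega$ is invariant under the fibre rotation and that $\cS=\ell_t(\tau)$, with $\tau(M)=[a,b]$.

The vector $e$ of Section 2 is orthogonal to the fibres, so $1+\e C>0$. Compare (\ref{key}) for $\omega$ with Lemma \ref{ruled}, for arbitrary $f''$. We see that $4\pi^2kF\,d\tau$ is the push-forward of $(\varphi(1+\e C)+\e v^2)\,dv$. Thus $Q>0$ on $(a,b)$.

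The fixed section $\{\tau=a\}$ is totally geodesic and orthogonal to the fibres. Integrating $1+\e H>0$ over it gives $2\pi k(a+\e s)>0$. Hence $Q(b)>Q(a)>0$, and the lemma follows.
\end{proof}

Conversely, suppose $t<t_*$ and put $p=\tau+\e s$. Then $p>0$ on $[a,b]$. This is clear for $\e\le0$, and for $\e>0$ it follows from $0<Q\le p$. Suppose also that
\begin{equation}\label{disc}
R:=p^2-\frac{4\e F}{\tau}>0\quad\text{on }[a,b].
\end{equation}
Then
\begin{equation}\label{solution}
\varphi=\frac{2F}{p+\sqrt R}
\end{equation}
is smooth on $[a,b]$, is positive on $(a,b)$, satisfies (\ref{bc}) and solves $\mathcal G=F$. By Lemma \ref{ruled} it defines a $t$-perturbed extremal metric. This metric is fibrewise elliptic, since
$$1+\e C=\frac{p-2\e v}{\tau}=\frac{\sqrt R}{\tau}.$$
It remains to check (\ref{disc}) in each case of the theorem.

If $\e\le0$, then (\ref{disc}) holds because $F\ge0$. This proves (b).

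If $\e>0$ and $2k\le g-1$, then $|s|\ge4$. From $a+\e s>0$ we get $4\e<a\le\tau$ and $\tau-a<p$. Since $q\le(b-a)(\tau-a)$ and $Q\le p$, we have $0\le F<p^2$. Hence (\ref{disc}) holds. Together with Lemma \ref{necessary} this proves (a).

For (c), let $(a,b)$ vary in a compact set. At $\e=0$ we have $R=\tau^2$. So for $|\e|$ uniformly small, (\ref{disc}) holds and (\ref{solution}) is a smooth function of $(\e,a,b,\tau)$, whatever the sign of $F$. The functions $A$, $B$, $C$ are then uniformly bounded, and $|H|\le|A|+4|B|+|C|$. Thus $1+\e H>0$ once $|t|\le t_0$. This completes the proof of Theorem \ref{main2}.

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{main2}(b). For the rest, fix $a=1$. The number $t_*$ is continuous in $b$ and is positive for $b$ near $1$.

It is negative for large $b$. Indeed, at $\tau=yb$ the numerator in (\ref{tstar}), divided by $b$, tends to $y-(1+|s|/2)\,y(1-y)$ as $b\to\infty$. This is negative for small $y>0$.

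So $t_*$ takes the value $0$ and all small positive values. A class with $0<t_*\le t$ gives (b), and a class with $t_*=0$ gives (c).
\end{proof}

\section{Proof of Theorem \ref{main3}}

In normal coordinates at a point, a K\"ahler potential is $|z|^2+O(|z|^3)$. Cutting off the error on a small ball, we may assume that $\omega$ is flat on $\{|z|^2\le\tau_1\}$.

Let $\varphi$ be a positive smooth function on $(0,\tau_1]$ which equals $\tau$ near both ends. Let $U''=1/\varphi$, with $U=\tau\log\tau-\tau$ near $\tau_1$. The Legendre transform of $U$ is a function $\Phi$ of $\log|z|^2$. It equals $|z|^2$ near the boundary of the ball, and it has the form $c|z|^2+c'$ near the centre, with $c>0$. So it defines a K\"ahler metric on $M$ in the given class.

On the ball, formula (\ref{G}) holds with $s=2$ and $k=1$. Therefore
$$\tau(\cS-\overline{\cS})=(E-\mathcal G)'',\qquad E=\tau^2+\e\tau-\tfrac16\overline{\cS}\,\tau^3 .$$
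Along a path of such functions $\varphi$ we have $\dot\Phi=-\dot U$. The function $\dot U$ vanishes near $\tau_1$ and is affine near $0$, where $E-\mathcal G=O(\tau^3)$. Integrating by parts twice gives
$$\dot{\mathcal M}_t=4\pi^2\int_0^{\tau_1}(E-\mathcal G)\,\dot U''\,d\tau,\qquad\dot U''=-\frac{\dot\varphi}{\varphi^2}.$$
Hence, up to an additive constant,
$$\frac{\mathcal M_t}{4\pi^2}=\int_0^{\tau_1}\Big((\tau+2\e)\log\frac\varphi\tau-\e\Big(\frac\varphi\tau-1\Big)+E\Big(\frac1\varphi-\frac1\tau\Big)\Big)d\tau .$$

Let $\beta\ge0$ be a non-zero smooth function with compact support in $(0,\tau_1)$. If $\e>0$, take $\varphi=\tau(1+j\beta)$. The right side is then $-\e j\int\beta\,d\tau+O(\log j)$.

If $\e<0$, then $E<0$ for small $\tau>0$. Choose $\beta$ supported there and take $\varphi=\tau/(1+j\beta)$. The right side is then $j\int E\beta\,\tau^{-1}d\tau+O(\log j)$.

In both cases $\mathcal M_t\to-\infty$ as $j\to\infty$. This completes the proof of Theorem \ref{main3}.

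\end{document}
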